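# Optimal Efficiency, Noise and Fidelity of Light Storage by Coherent Population Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the storage of a weak field by coherent population oscillations (CPOs) in a Λ medium for an arbitrary time-dependent drive, including depletion, saturation and ground-state decay. A driven beam stores a single real number. We find the best efficiency over all signal and drive shapes, which tends to $\sinh^2(d/2)$ at optical depth $d$ when ground-state decay is negligible. Less than half of the input signal-to-noise ratio survives storage, and we give the exact optimum in the unsaturated regime. Any passive network of unsaturated CPO cells acts as a 50% loss followed by a measurement. Its fidelity for an unknown coherent state is at most 1/3, and two cells approach this value. Both quadratures can therefore be stored, but only below the classical benchmark of 1/2.

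---

An optical memory is judged by how much of a pulse it returns and how faithfully it does so [1]. For memories based on the Raman coherence of a Λ system, the best efficiency at a given optical depth is known [2]. Quantum operation is certified by beating the best measure-and-prepare device, whose fidelity for an unknown coherent state is 1/2 [3]. Coherent population oscillations (CPOs) provide a different kind of memory [4]. In a Λ system, two CPOs in antiphase transfer population between the ground states [5]. Light stored in this way has been retrieved from metastable helium and cesium vapors, and withstands magnetic dephasing [6,7].

Neveu *et al.* [8] described this memory at first order in the signal frequency, by means of a slowly propagating "populariton". They noted that optimization lies beyond this expansion. They also left open the quantum fidelity and the possibility of storing both quadratures. A later study [9] computed noise spectra under a stationary drive and concluded that quantum states cannot be stored. To our knowledge, the best efficiency, noise and fidelity of a complete storage sequence have not been determined. In this Letter, we first solve the dynamics without expanding in the signal frequency. We then derive upper bounds on these three quantities and give protocols that approach them.

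We consider the medium of Ref. [8]. Two ground states $|\pm\rangle$ are coupled to an excited state $|e\rangle$ by the two circular polarizations. The excited state decays at rate $\Gamma_0$, to either ground state with probability 1/2. Transit replaces atoms by unpolarized ones at rate $\gamma>0$, and we write $\Gamma_e=\Gamma_0+\gamma$. As in Ref. [8], a magnetic field suppresses the Raman coherence. The optical coherences decay at a rate $\Gamma$ much larger than all other rates, and we eliminate them. (In metastable helium, $\Gamma/\Gamma_0\sim500$ and $\gamma/\Gamma_0\sim10^{-2}$.) All results below concern this rate model.

The beam contains $N\gg1$ atoms and has an unsaturated intensity optical depth $d=\kappa N/2$, where $\kappa$ is the optical depth per atom. Writing ends at time $t_w$. The medium then stays dark for a time $t_s\gg1/\Gamma_0$, and reading starts at $t_r=t_w+t_s$.

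The limits of the memory have a simple origin. A cross-polarized signal, in quadrature with a linearly polarized drive, makes one circular component brighter than the other and so pumps atoms between the ground states. During reading, the two components are attenuated differently, which regenerates a cross-polarized field. This attenuation depends only on the total number of absorbers, so their positions are irrelevant. Moreover, half of the absorbed photons return the atom to its initial state and leave no record.

Let $N_\pm$ and $N_e$ be the populations summed along the beam, and $\Phi_\pm$ the incident photon fluxes addressing $|\pm\rangle$. Integrating the propagation equations gives (Section A of the Supplemental Material)

$$
\dot N_\pm=-\Phi_\pm\left[1-e^{-\kappa(N_\pm-N_e)}\right]+\frac{\Gamma_0}{2}N_e-\gamma\left(N_\pm-\frac N2\right). \tag{1}
$$

Such reductions are familiar for saturable amplifiers and absorbers [10,11]. Here they make the memory solvable.

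We describe a drive of flux $\Phi(t)$ by its pumping rate at the entrance, $u=\kappa\Phi/2$. The saturated optical depth $D(t)\in(0,d]$ obeys

$$
\dot D=\Gamma_e(d-D)-3uA,\qquad T=e^{-D},\quad A=1-T. \tag{2}
$$

The unsaturated transmission and absorption are $T_0=e^{-d}$ and $A_0=1-T_0$. Let $x$ be the signal quadrature called $Q^\perp$ in Ref. [8], in shot-noise units, and let $\mu=\sqrt{\kappa/2}\,(N_--N_+)$. At first order in the signal,

$$
\dot\mu=-k\mu+A\sqrt u\,x_{\rm in},\qquad x_{\rm out}=\sqrt T\,x_{\rm in}+\sqrt{uT}\,\mu, \tag{3}
$$

with $k=\gamma+uT$. The other signal components leave no imprint that outlives the excited state. The retrieved field is therefore

$$
x_{\rm out}(t)=e^{-\gamma t_s}\,h(t)\int^{t_w}w(t')\,x_{\rm in}(t')\,dt', \tag{4}
$$

where

$$
w(t)=A\sqrt u\;e^{-\int_t^{t_w}k},\qquad h(t)=\sqrt{uT}\;e^{-\int_{t_r}^{t}k}.
$$

This map has rank one. Whatever the optical depth, the beam stores one quadrature of one temporal mode. The shape of the retrieved pulse is fixed by the reading drive alone, and backward retrieval gives the same pulse as forward retrieval.

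We now optimize the efficiency $E$, defined as in Ref. [8] as the ratio of retrieved to incident signal energy. Its supremum over all signals and all writing and reading drives is (Section B)

$$
E_{\max}=\sinh^2(D_*/2)\;e^{-2\gamma t_s}. \tag{5}
$$

The effective depth $D_*<d$ is the unique solution of

$$
H(D_*)=\max_{0\le D\le d}Z_s(D), \tag{6}
$$

where, with $\epsilon=3\gamma/\Gamma_e$ and $\varphi(D)=\frac13\int_0^D(1-e^{-D'})^{1/3}dD'$,

$$
H(D)=\varphi+\frac{A^{4/3}}{2T},\qquad Z_s(D)=\varphi+\frac{(d-D)A^{4/3}}{2\left[(d-D)T+\epsilon A\right]}. \tag{7}
$$

The supremum is approached as follows. The writing drive is a plateau that holds $D$ at the maximizer in Eq. (6), followed by a short spike that bleaches the medium down to $D_*$. The signal is proportional to $w$, and the reading drive is strong.

When $\epsilon\to0$, $D_*$ tends to $d$. For fixed $\epsilon<3/2$ and large $d$, one finds instead

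$$
E_{\max}=\left[\frac{d}{4\epsilon}-O(\ln d)\right]e^{-2\gamma t_s}.
$$

The efficiency can exceed one because the drive supplies energy, and it is unbounded in $d$. The finite optimal depth found numerically in Ref. [8] reflects a fixed drive power. Indeed, equal constant drives with $\gamma\ll u\ll\Gamma_0$ and a matched signal give

$$
E=\frac{A_0^2u^2T_0}{4(\gamma+uT_0)^2}\,e^{-2\gamma t_s}.
$$

This peaks near $uT_0=\gamma$, where the saturation parameter at the exit equals $\epsilon$, which is the rule reported there.

Since the memory amplifies, a high efficiency does not imply a faithful output. We therefore consider the transfer coefficient $\tau$ [12]. For a coherent input, it is the output signal-to-noise ratio, with optimal filtering, divided by the input one. We include shot noise, spontaneous and stimulated emission, and transit noise, all linearized for large $N$. For every drive, at any saturation (Section C),

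$$
\frac1\tau\ \ge\ \frac{2}{A_0}+\frac{1}{E_{\max}}. \tag{8}
$$

In particular, $\tau<1/2$. In the unsaturated regime, meaning the limit $\Gamma_0\to\infty$ at fixed $u$ and $\gamma$, the exact optimum is

$$
\frac1{\tau_{\max}}=\frac{2}{A_0}+\frac{(r+1+d)\,e^{2\gamma t_s}-d}{2\sinh^2(d/2)},\qquad r=\sqrt{2e^d-1}. \tag{9}
$$

For $\gamma t_s\ll1$, this becomes

$$
\tau_{\max}=\frac12\left(1-\sqrt{1-A_0^2}\right). \tag{10}
$$

The value 1/2 in Eq. (8) is thus approached exponentially fast in $d$. Equation (8) also shows that a saturating drive cannot exceed Eq. (10) by more than a factor 4/3 at any depth.

We finally turn to the storage of both quadratures. By Eq. (4), this requires at least two beams. Let the input be a coherent state $|\alpha\rangle$, drawn from an isotropic Gaussian distribution of mean photon number $\bar n$. Let $F$ be the average overlap of the output with $|\alpha\rangle$. A memory that keeps only populations is entanglement breaking [13], so it obeys the classical benchmark $F\le(\bar n+1)/(2\bar n+1)$ [3].

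The actual limit is lower. Allow any number of unsaturated cells, any coherent drives, and any passive linear optics during writing, including cavities and multiple passes. Suppose that only the atoms carry information during storage, and allow an arbitrary readout. The writing stage is then exactly equivalent to a 50% loss followed by a measurement (Section D), with no linearization. Combining this with the non-unit-gain benchmark of Refs. [14,15] gives

$$
F\ \le\ \frac{\bar n+2}{3\bar n+2}\ \xrightarrow[\ \bar n\to\infty\ ]{}\ \frac13. \tag{11}
$$

This bound is sharp for every $\bar n$. Split the signal equally between two cells whose drives differ in phase by $\pi/2$, then recombine and attenuate the retrieved fields. With the best attenuation, this gives

$$
F=\frac{\bar n+\chi}{\bar n+\chi+\chi\bar n},\qquad \chi=\frac{2(r^2+1)}{r(r-1)}, \tag{12}
$$

for $\gamma t_s\ll1$ and large enough $d$. As $d\to\infty$, $\chi\to2$ and Eq. (12) tends to Eq. (11).

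In summary, we have obtained the optimal efficiency of the CPO memory at all saturations, and its optimal transfer coefficient and fidelity in the unsaturated regime. This answers the question left in Ref. [8]: one beam stores one quadrature, and two beams store both, with a fidelity limited to 1/3 by the branching of spontaneous emission.

The optima are suprema within the rate model. In practice, drive pulses must remain long compared with $1/\Gamma$ and must not build up Raman coherence. Reaching Eqs. (9), (10) and (12) requires $\gamma e^d\ll u\ll\Gamma_0$ and $e^d\ll N$, which restricts helium to moderate depths. At finite saturation we have bounded $\tau$ without finding its exact optimum, and we have extended Eq. (11) only to cells used in parallel.

---

# Supplemental Material

Section A reduces the propagation problem to Eqs. (1)–(4). Section B solves the control problem for the efficiency. Section C adds quantum noise and derives the transfer coefficient. Section D proves the fidelity bound and analyzes the two-cell protocol.

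## A. Reduction to column populations

### 1. Rate equations

Let $p_\pm$ and $p_e=1-p_+-p_-$ be the local populations in a cell of length $L$. Eliminating the optical coherences from the Maxwell–Bloch equations of Ref. [8] gives, in retarded time,

$$
\partial_tp_\pm=-R_\pm(p_\pm-p_e)+\frac{\Gamma_0}{2}p_e-\gamma\left(p_\pm-\frac12\right),
$$

$$
\partial_zR_\pm=-\frac{2d}{L}(p_\pm-p_e)R_\pm .
$$

Here $R_\pm$ is $\kappa$ times the local photon flux addressing $|\pm\rangle$. In the notation of Ref. [8], $d=\eta L/\Gamma$, $u=|\Omega_D|^2/\Gamma$, and the saturation parameter at the entrance is $3u/\Gamma_e$.

Set $N_j=(N/L)\int_0^Lp_j\,dz$. The second equation shows that the two components see optical depths $D_\pm=\kappa(N_\pm-N_e)$. It also gives

$$
\frac NL\int_0^LR_\pm(p_\pm-p_e)\,dz=\Phi_\pm\left(1-e^{-D_\pm}\right).
$$

Integrating the first equation over $z$ then yields Eq. (1). The result does not depend on the direction of propagation.

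### 2. First order in the signal

With the drive alone, $\Phi_\pm=\Phi/2$ and $D_\pm=D=d-3\nu$, where $\nu=\kappa N_e/2$. Equation (1) gives

$$
\dot\nu=uA-\Gamma_e\nu, \tag{S1}
$$

which is Eq. (2). Since $\dot D>0$ at $D=0$ and $\dot D\le0$ at $D=d$, the depth stays in $(0,d]$.

Write the amplitude of the cross-polarized signal as $(y+ix)/2$. The circular amplitudes are

$$
a_\pm=\frac{\sqrt\Phi\pm(x-iy)/2}{\sqrt2}.
$$

To first order, the total flux is unchanged and $J=\Phi_+-\Phi_-=\sqrt\Phi\,x_{\rm in}$. The depths are $D_\pm=D\mp\sqrt{\kappa/2}\,\mu$. Multiplying $a_\pm$ by $e^{-D_\pm/2}$ gives $y_{\rm out}=\sqrt T\,y_{\rm in}$ and the second of Eqs. (3).

The outgoing flux difference is $J_{\rm out}=\sqrt{T\Phi}\,x_{\rm out}$. Subtracting the two equations (1) gives the angular momentum balance

$$
\dot\mu=\sqrt{\kappa/2}\,(J-J_{\rm out})-\gamma\mu, \tag{S2}
$$

which is the first of Eqs. (3). Its integration gives Eq. (4). A signal polarized along the drive perturbs only $D$, which relaxes in the dark at rate $\Gamma_e$.

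### 3. Comparison with the adiabatic theory

For a constant drive, Eqs. (3) give the transfer function

$$
\sqrt T\;\frac{\gamma+u+i\omega}{\gamma+uT+i\omega},
$$

which has the form known for saturable absorbers [11]. The local pumping rate obeys $\partial_zu(z)=-2g(z)u(z)$, where $g(z)$ is the saturated absorption coefficient of Ref. [8]. With $\beta_\Delta=u(z)/[\gamma+u(z)]$, the amplitude gain at $\omega=0$ is $\exp\int(2\beta_\Delta-1)g\,dz$. The delay is

$$
\frac1{\gamma+uT}-\frac1{\gamma+u}=\int_0^L\frac{2g\beta_\Delta^2}{u(z)}\,dz .
$$

These are the gain and the group delay of Ref. [8], at leading order in $\Gamma_0/\Gamma$.

## B. Optimal drive

### 1. Separation of writing and reading

Drives are piecewise continuous functions $u(t)\ge0$. By Eq. (4) and the Cauchy–Schwarz inequality,

$$
E\le G\,\|h\|^2e^{-2\gamma t_s},\qquad G=\|w\|^2,
$$

with equality for $x_{\rm in}\propto w$. Since $uT=k-\gamma$,

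$$
\|h\|^2=\frac12-\gamma\int_{t_r}^\infty e^{-2\int_{t_r}^tk}\,dt .
$$

Hence $\|h\|^2\le1/2$. For a constant reading drive, the deficit is at most $\gamma/[2(\gamma+uT_0)]$, which vanishes as $u\to\infty$.

It remains to maximize $G$. As a function of the end time of writing, it starts from zero and obeys

$$
\dot G=uA^2-2kG. \tag{S3}
$$

### 2. Upper bound

The control $u$ enters Eqs. (2) and (S3) linearly. Following a standard device of singular control theory [16], we introduce a combination of $D$ and $G$ whose derivative does not contain $u$:

$$
Z=GA^{-2/3}+\varphi(D).
$$

Using $dA/dD=T$, we have

$$
\partial_GZ=A^{-2/3},\qquad \partial_DZ=\tfrac13A^{-5/3}(A^2-2TG).
$$

The terms of $\dot Z$ proportional to $u$ are

$$
A^{-2/3}(A^2-2TG)\,u-3uA\,\partial_DZ=0 .
$$

The remaining terms give

$$
\dot Z=\frac{2\Gamma_e}{3}\left[\frac{(d-D)T}{A}+\epsilon\right]\big(Z_s(D)-Z\big). \tag{S4}
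$$

The prefactor is at least $2\gamma$. Let $Z_*=\max_{[0,d]}Z_s$. Initially $Z=\varphi(D)\le Z_s(D)\le Z_*$, so Eq. (S4) keeps $Z\le Z_*$ at all times. Therefore

$$
G\le B(D)\equiv A^{2/3}\left[Z_*-\varphi(D)\right].
$$

Differentiation gives

$$
B'(D)=\tfrac23\,TA^{-1/3}\left[Z_*-H(D)\right].
$$

The function $H$ increases strictly from $0$ to $\infty$. Thus $B$ has a unique maximum, at the solution $D_*$ of Eq. (6), and

$$
G\le B(D_*)=\left.\frac{A^2}{2T}\right|_{D_*}=2\sinh^2(D_*/2).
$$

Together with $\|h\|^2\le1/2$, this proves that Eq. (5) is an upper bound.

### 3. Attainment

Let $D_1>0$ maximize $Z_s$. Since $Z_s<H$ for $D>0$, we have $H(D_*)=Z_s(D_1)<H(D_1)$, and so $D_*<D_1\le d$.

Apply the constant drive $u_1=\Gamma_e(d-D_1)/[3A(D_1)]$. The right-hand side of Eq. (2) decreases with $D$ and vanishes at $D_1$, so $D\to D_1$. Equation (S4) then gives $Z\to Z_*$.

Next apply a large rate $u_2$ until $D$ reaches $D_*$. This takes a time $O(1/u_2)$, during which $Z$ changes by $O(1/u_2)$, because Eq. (S4) does not contain $u$. Hence $G$ comes arbitrarily close to $B(D_*)$, which proves Eq. (5).

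### 4. Limiting cases

As $\epsilon\to0$, $Z_s(D)\to H(D)$ for every $D<d$. Since $Z_*<H(d)$, it follows that $D_*\to d$.

For fixed $\epsilon<3/2$,

$$
Z_s(D)\le\frac{d-D}{2\epsilon}+\frac D3\le\frac{d}{2\epsilon},
$$

while the choice $D=2\ln d$ gives $Z_*\ge d/(2\epsilon)-O(\ln d)$. Equation (6) then implies $D_*=\ln d+O(1)$. Thus $B(D_*)=d/(2\epsilon)-O(\ln d)$, as stated in the Letter.

For long, constant, unsaturated drives, $G=uA_0^2/(2k)$ and $\|h\|^2=uT_0/(2k)$. Their product gives the fixed-power efficiency quoted in the Letter.

## C. Quantum noise

### 1. Langevin equations

For $N\gg1$, each elementary process contributes a white noise whose strength equals its rate. We say that $\xi$ has strength $S$ when $\langle\xi(t)\xi(t')\rangle=S\,\delta(t-t')$.

This description agrees with the Heisenberg–Langevin one. The Einstein relations give the diffusion coefficients $2\Gamma p_\pm+\Gamma_0p_e/2$ and $(2\Gamma-\Gamma_0)p_e$ for the two orderings of an optical coherence and its adjoint. For $\Gamma\gg\Gamma_0$, they reduce to the absorption and stimulated-emission terms used below. Fluctuations symmetric between the two transitions decouple from $\mu$ and $x$ at linear order.

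Let $D(z)$ be the optical depth up to $z$. Consider a slice with $dN_g$ atoms in each ground state and $dN_e$ excited atoms, so that $dD(z)=\kappa(dN_g-dN_e)$. Absorption and stimulated emission add to $J$ a noise of strength $\kappa\Phi e^{-D(z)}(dN_g+dN_e)$. This strength is multiplied by $e^{-2[D-D(z)]}$ on the way to the exit.

Summing over slices, $J_{\rm out}$ acquires a term $\sqrt\Phi\,\xi$, where $\xi$ has strength

$$
T(A+2n_a),\qquad n_a=\kappa\int e^{-[D-D(z)]}\,dN_e(z),\qquad 0\le n_a\le2\nu .
$$

The same term enters the balance (S2). Spontaneous decays and atoms entering or leaving the beam change $N_--N_+$ by $\pm1$ at random. They add to $\dot\mu$ a noise $\zeta$ of strength $\Gamma_0\nu+\gamma(2d-\nu)$. We obtain

$$
\begin{aligned}
\dot\mu&=-k\mu+\sqrt u\,(Ax_{\rm in}-\xi)+\zeta,\\
x_{\rm out}&=\sqrt T\,x_{\rm in}+\sqrt{uT}\,\mu+\xi/\sqrt T .
\end{aligned} \tag{S5}
$$

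For a coherent input, the fluctuation $\delta x_{\rm in}$ has unit strength. The three noises are independent.

As a check, take a constant drive, $\gamma=0$ and zero frequency. Then $x_{\rm out}=(x_{\rm in}+\zeta/\sqrt u)/\sqrt T$, so the output spectrum is $S_{\rm in}/T+1/T-1$. This is the zero-frequency result of Ref. [9].

### 2. Bound at arbitrary saturation

By Eq. (S5), the variance $V$ of $\mu$ obeys

$$
\dot V=-2kV+u(A+2n_aT)+\Gamma_0\nu+\gamma(2d-\nu).
$$

Excited atoms carry noise that is released when they decay, so we consider $U=V+\nu$. Using Eq. (S1),

$$
\dot U=-2kU+2uA+2uT(n_a+\nu)+2\gamma d .
$$

Combining this with Eq. (S3) and $A\le A_0$ gives

$$
\frac{d}{dt}\left(U-\frac{2G}{A_0}\right)\ge-2k\left(U-\frac{2G}{A_0}\right).
$$

The quantity in parentheses is initially nonnegative and therefore stays so. We continue these equations through the dark interval with $u=0$. At $t_r$ the excited state is empty, and

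$$
V_r\ge\frac{2G_r}{A_0},\qquad G_r=G(t_w)\,e^{-2\gamma t_s}\le2E_{\max}. \tag{S6}
$$

The input signal-to-noise ratio is $\int\langle x_{\rm in}\rangle^2dt$. The stored mean satisfies $\langle\mu(t_r)\rangle^2\le G_r\int\langle x_{\rm in}\rangle^2dt$, with equality for the matched signal.

For reading, split $\xi=\xi_0+\xi_1$ into independent parts of strengths $TA$ and $2Tn_a$. Define

$$
b=\sqrt T\,\delta x_{\rm in}+\xi_0/\sqrt T,\qquad b'=A\,\delta x_{\rm in}-\xi_0 .
$$

These noises have strengths $1$ and $A$, and their cross-correlation is $A\sqrt T-TA/\sqrt T=0$. Only $b'$, $\xi_1$ and $\zeta$ drive $\mu$. The output is thus the sum of three independent terms: $h\,\mu(t_r)$, the unit white noise $b$, and a remainder of zero mean.

For any filter $f$, with $f\cdot h=\int fh\,dt$, the output signal-to-noise ratio is therefore at most

$$
\frac{\langle\mu(t_r)\rangle^2(f\cdot h)^2}{V_r(f\cdot h)^2+\|f\|^2}\le\frac{\langle\mu(t_r)\rangle^2}{V_r+2},
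$$

where we used $\|h\|^2\le1/2$. Hence $1/\tau\ge(V_r+2)/G_r$, and Eq. (S6) gives Eq. (8).

Since $E_{\max}\le A_0^2/(4T_0)$, we also have $\tau\le A_0^2/[2(2-A_0)]$. The ratio of this bound to Eq. (10) is $\big(1+\sqrt{1-A_0^2}\big)/(2-A_0)$. Its maximum is $4/3$, reached at $A_0=4/5$.

### 3. Exact optimum without saturation

In this regime $T=T_0$, $\nu$ and $n_a$ vanish, and $\Gamma_0\nu\to uA_0$. The noise driving $\mu$ has strength $S=2uA_0+2\gamma d$ and is independent of $b$.

At the end of writing, $V\ge2G/A_0$ and $G\le2\sinh^2(d/2)$. A long constant drive with $uT_0\gg\gamma$ approaches both equalities. Storage then gives

$$
G_r=Ge^{-2\gamma t_s},\qquad V_r=Ve^{-2\gamma t_s}+d\left(1-e^{-2\gamma t_s}\right).
$$

Let $1/I(t)$ be the variance of the best unbiased estimate of $\mu(t)$ from the output after $t$. We use the backward filtering recursion [17]. The output during $dt$ contributes an information $uT_0\,dt$, and the later output measures $\mu(t+dt)$. Thus

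$$
I(t)=uT_0\,dt+\frac{(1-k\,dt)^2}{1/I(t+dt)+S\,dt},
$$

that is,

$$
-\dot I=uT_0-2kI-SI^2,
$$

with $I=0$ at the end of the record. Because $2A_0/T_0=r^2-1$, the terms proportional to $u$ cancel at $I=1/(r+1)$, and the other terms are negative. Therefore $I\le1/(r+1)$ for every reading drive.

This value is approached with a constant drive such that $k\simeq uT_0\gg\gamma$. Measure time from $t_r$ and take the normalized filter $f=\sqrt{2rk}\,e^{-rkt}$. Since $h=\sqrt k\,e^{-kt}$, we have $(f\cdot h)^2=2r/(r+1)^2$.

The noise driving $\mu$ has strength $k(r^2-1)$ and enters the filtered output with weight $f(t)/[(r+1)\sqrt k]$. At fixed $\mu(t_r)$, the variance of the filtered output is thus

$$
1+\frac{r^2-1}{(r+1)^2}=\frac{2r}{r+1}.
$$

The ratio of $(f\cdot h)^2$ to this variance is $1/(r+1)$, as required.

For the matched signal, $1/\tau=[V_r+1/I(t_r)]/G_r$. Inserting the optimal values gives Eq. (9). For $\gamma t_s\to0$, we use

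$$
A_0=\frac{r^2-1}{r^2+1},\qquad 2\sinh^2\frac d2=\frac{(r^2-1)^2}{4(r^2+1)},
$$

and find $\tau_{\max}=(r-1)^2/[2(r^2+1)]$. This equals Eq. (10).

## D. Storage of both quadratures

### 1. Factorization of the writing stage

Without saturation, each atom has a state $\sigma_j=\pm$ and removes a fraction $\kappa$ of the matching circular component that crosses it. After an absorption, it flips with probability 1/2. The initial configuration and the transit events are independent of the light.

Let the signal and drives be coherent. Linear optics preserves coherent states, and so does the detection of an absorbed photon. Conditioned on the history of the configuration $\sigma$, the field therefore remains coherent.

Let $\ell_j(t)$ be the amplitude of the matching component at atom $j$. It is jointly linear in $\alpha$ and the drive amplitudes, with coefficients that depend only on the history of $\sigma$. Absorptions without a flip change neither $\sigma$ nor $\ell_j$. The law of the history is thus determined by the transit process and the flip rates $\kappa|\ell_j|^2/2$.

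Now consider an auxiliary network with the same optics, in which *every* absorption flips the atom. Feed it with the signal $|\alpha/\sqrt2\rangle$ and with all drive amplitudes divided by $\sqrt2$. For any given history, its flip rates are again $\kappa|\ell_j|^2/2$. The two networks therefore produce the same distribution of stored configurations.

The auxiliary network can be built from beam splitters, photon counters and classical switches. It thus defines a quantum measurement $\{\Pi_\sigma\}$ on its signal input, and the real memory satisfies

$$
P(\sigma|\alpha)=\big\langle\alpha/\sqrt2\big|\,\Pi_\sigma\,\big|\alpha/\sqrt2\big\rangle. \tag{S7}
$$

An operator is determined by its expectation values in coherent states. The equivalence with a 50% loss followed by $\{\Pi_\sigma\}$ therefore holds for every input state.

### 2. Fidelity bound

We use the following result [14,15]. Let $\beta$ have density $(\lambda/\pi)e^{-\lambda|\beta|^2}$. Any measure-and-prepare map with input $|\beta\rangle$ has an average overlap with $|g_0\beta\rangle$ of at most

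$$
\frac{1+\lambda}{1+\lambda+g_0^2}.
$$

Any readout prepares a state that depends only on $\sigma$. By Eq. (S7), the whole memory is a measure-and-prepare map with input $\beta=\alpha/\sqrt2$. Setting $\lambda=2/\bar n$ and $g_0^2=2$ gives Eq. (11).

The bound also holds for saturated cells in the linearized regime of Section C. Here we assume that the signal is split among cells, each crossed once and read through its variable $\mu$. Each $\mu(t_r)$ is Gaussian. Its mean is $\sqrt{G_r}$ times a mean input quadrature, and its variance is at least $2G_r$ by Eq. (S6). The same variable can be produced after a 50% loss, by homodyning that quadrature, multiplying the result by $\sqrt{2G_r}$ and adding independent noise. A factorization of the form (S7) therefore holds again.

### 3. Two-cell protocol

Operate two unsaturated cells as in Section C.3, with drives differing in phase by $\pi/2$. Send half of the signal to each. In the output mode $f$, the stored quadrature has an amplitude gain $g_1$ given by

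$$
g_1^2=\frac{2r\,G_r}{(r+1)^2},
$$

and a variance $g_1^2/\tau$. The conjugate quadrature is at the vacuum level, since it undergoes only loss.

After recombination on a balanced beam splitter, both quadratures have gain $g_1/2$ and variance $(g_1^2/\tau+1)/2$. Attenuate the field to an overall gain $q\le g_1/2$. The output is a thermal state displaced by $q\alpha$, with thermal photon number $\chi q^2$, where

$$
\chi=\frac1\tau-\frac1{g_1^2}.
$$

Its overlap with $|\alpha\rangle$ is

$$
\frac{1}{1+\chi q^2}\exp\left[-\frac{(1-q)^2|\alpha|^2}{1+\chi q^2}\right].
$$

Averaging over $\alpha$ gives

$$
F=\frac{1}{1+\chi q^2+(1-q)^2\bar n}.
$$

The best gain is $q=\bar n/(\bar n+\chi)$, which is available whenever $g_1\ge2$. It yields the first relation in Eq. (12). For $\gamma t_s\to0$, one has $g_1^2=r\tau$, which yields the second.

At any fixed $\gamma t_s$, Eq. (9) gives $\tau\to1/2$ as $d\to\infty$, while $g_1\to\infty$. Hence $\chi\to2$, and the bound (11) is approached for every $\bar n$.
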